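# The Bourgain–Brezis–Mironescu limit of fractional Orlicz modulars without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Γ-limit as $s\uparrow1$ of the fractional Orlicz modular for every nondecreasing integrand $G$ whose Bourgain–Brezis–Mironescu density $\tilde G$ is finite. No convexity, continuity, doubling or growth condition is assumed. The limit density is explicit, and in general it is obtained neither by convexifying $G$ nor by convexifying $\tilde G$. We also characterize the validity of the pointwise formula on the whole Orlicz class when $G$ is convex or doubling.

## 1. Introduction

Call $G:[0,\infty)\to[0,\infty)$ *admissible* if it is nondecreasing and $\int_0^1G(t)\,dt/t<\infty$. Then $G(0)=G(0+)=0$. For $\Omega\subset\mathbb R^n$ open, $n\ge1$, put

$$E_s(u;\Omega)=(1-s)\iint_{\Omega\times\Omega}G\Big(\frac{|u(x)-u(y)|}{|x-y|^s}\Big)\frac{dx\,dy}{|x-y|^n},\qquad E_s(u)=E_s(u;\mathbb R^n).$$

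With $S=\mathbb S^{n-1}$, define

$$H(a)=\int_SG(a|w_n|)\,dw,\qquad \tilde G(a)=\int_0^a\frac{H(b)}b\,db .$$

The integral condition on $G$ says exactly that $\tilde G$ is finite. Let $\mathcal G(u)=\int_{\mathbb R^n}\tilde G(|\nabla u|)\,dx$ for $u\in W^{1,1}_{\rm loc}$, and $\mathcal G(u)=\infty$ otherwise. Let $L^G$ be the class of measurable $u$ with $\int_{\mathbb R^n}G(|u|)<\infty$.

### Known results

Extending Bourgain, Brezis and Mironescu [4], Fernández Bonder and Salort [9, Theorem 4.1] proved

$$\lim_{s\uparrow1}E_s(u)=\mathcal G(u)\tag{1}$$

for all $u\in L^G$, when $G$ is convex, doubling and superlinear. (Superlinearity at infinity enters there through reflexivity.) They also proved compactness and Γ-convergence to $\mathcal G$.

Alberico, Cianchi, Pick and Slavíková [1] obtained versions of (1) for general Young functions, including a $BV$ version for linear growth. Ceresa Dussel, Fernández Bonder and Salort [6] proved Γ-convergence without doubling. The most recent treatment is [10, Theorem 4.2]. It gives (1) for every positive convex $G$ that is superlinear at $0$ and $\infty$, under the additional hypothesis $\int G(2|u|)<\infty$. All these results require $G$ to be convex.

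Nonconvex integrands have been studied for other families of functionals. For functions of the ordinary difference quotient, Ponce [12] bounded the Γ-limit above and below using convex envelopes. For the functionals of [3, 5, 11], the Γ-limit is a multiple of $\int|\nabla u|^p$. These results do not cover $E_s$.

### New results

Define

$$q(a)=\inf_{b>a}\frac{H(b)}b,\qquad \boxed{\,W(a)=\int_0^a\ \inf_{b>r}\frac{H(b)}{b}\ dr\,},\qquad q_\infty=\lim_{a\to\infty}q(a).$$

The function $W$ is finite, convex and nondecreasing. If $q_\infty>0$, set

$$\mathcal W(u;\Omega)=\int_\Omega W(|\nabla u|)\,dx+q_\infty|D^{\rm sing}u|(\Omega)\qquad(u\in BV_{\rm loc}(\Omega)),$$

with $\infty\cdot0=0$, and set $\mathcal W=\infty$ outside $BV_{\rm loc}$. If $q_\infty=0$, set $\mathcal W\equiv0$. Write $\mathcal W(u)=\mathcal W(u;\mathbb R^n)$.

**Theorem 1.** *Let $G$ be admissible, $\Omega\subset\mathbb R^n$ open, and $s_k\uparrow1$.*

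*(a) If $u_k\to u$ in $L^1_{\rm loc}(\Omega)$, then $\liminf_kE_{s_k}(u_k;\Omega)\ge\mathcal W(u;\Omega)$.*

*(b) Let $u\in L^1_{\rm loc}(\mathbb R^n)$ satisfy $|\{|u|>\delta\}|<\infty$ for all $\delta>0$. There are compactly supported Lipschitz functions $u_k\to u$ in $L^1_{\rm loc}$ with $E_{s_k}(u_k)\to\mathcal W(u)$.*

*(c) If $q_\infty>0$, every sequence bounded in $L^1_{\rm loc}(\Omega)$ with $\sup_kE_{s_k}(u_k;\Omega)<\infty$ is precompact in $L^1_{\rm loc}(\Omega)$.*

If $G$ is convex, then $H(b)/b$ is nondecreasing and $W=\tilde G$, the known density.

**Example.** Let $G(t)=\sqrt t+t^2$ and $K_p=\int_S|w_n|^p\,dw$. Then $H(b)/b$ has its minimum at $a_*=(K_{1/2}/(2K_2))^{2/3}$, and

$$W(a)=3K_2a_*a\quad(a\le a_*),\qquad W(a)=\tilde G(a)-\tfrac32K_2a_*^2\quad(a\ge a_*).$$

For large $a$, $\tilde G$ equals its convex envelope, so $W<(\tilde G)^{**}$ there. For small $a$ we have $\widetilde{G^{**}}(a)=cK_1a$, where $c=\min_{t>0} G(t)/t$. If $n\ge2$, then $H(a_*)>cK_1a_*$, because $G(t)>ct$ for all but one $t>0$. Hence $W(a)>\widetilde{G^{**}}(a)$ for small $a>0$.

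For the pointwise formula, consider the following conditions.

- **(i)** $A\le G\le CA$ for some convex $A\ge0$ and some constant $C$.
- **(i′)** For some $C$, $G(a)/a\le C\,G(b)/b$ whenever $0<a<b$.
- **(ii)** $G(t)/t\to\infty$ as $t\to\infty$.
- **(iii)** $G>0$ on $(0,\infty)$ and $\limsup_{t\downarrow0}G(2t)/G(t)<\infty$.

**Theorem 2.** *Let $G$ be admissible.*

*(a) Formula (1) holds for every compactly supported Lipschitz $u$.*

*(b) Under (i), (ii), (iii), it holds for every $u$ such that $u/\lambda\in L^G$ for some $\lambda>0$.*

*(c) If it holds for every $u\in L^G$, then (i′), (ii), (iii) hold.*

*Consequently, if $G$ is convex, or is doubling near infinity, then (1) holds on all of $L^G$ if and only if (i′), (ii), (iii) hold.*

Thus either of the two hypotheses of [9], convexity or doubling, suffices for a full characterization. For the Young functions of [10], the hypothesis $\int G(2|u|)<\infty$ can be dropped exactly when $G$ is doubling near zero, as $e^{t^2}-1$ is. For $G$ that is neither convex nor doubling near infinity, we do not close the gap between (i) and (i′). Theorem 1 has no such gap.

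### Method

Without convexity, mollification can increase the energy, so the usual proof of the lower bound fails. We use instead that the averages of the gradient at successive scales form a martingale. At most scales the function is nearly affine, or nearly a monotone function of one variable. This is the principle of quantitative differentiation [7, 8]. The upper bound is a dynamic programming argument. That fine oscillations can lower a nonconvex nonlocal energy is familiar from [11].

## 2. Preliminaries and compactness

Write $\varepsilon=1-s$, $\varepsilon_k=1-s_k$, and $D_hu(x)=(u(x+h)-u(x))/|h|$. The integrand of $E_s$ is then $G(|h|^\varepsilon|D_hu|)$. Monotonicity of $G$ gives

$$c_nG(a/2)\le H(a)\le|S|\,G(a),\qquad \tilde G(a)\ge c_nG(a/4).\tag{2}$$

Hence $q_\infty>0$ if and only if $G(t)\ge ct-C$ for some $c>0$ and $C$. Also $q_\infty=\infty$ if and only if (ii) holds.

For $q_\infty>0$ we use two standard facts.

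- **(F1)** $\mathcal W(\cdot\,;\Omega)$ is lower semicontinuous in $L^1_{\rm loc}(\Omega)$. Indeed, $W(a)\ge ca-C$ gives local $BV$ bounds, and convex functionals of measures are weakly* lower semicontinuous [2, Theorem 2.34].
- **(F2)** On $\mathbb R^n$, mollification does not increase $\mathcal W$, by Jensen's inequality. Neither does $u\mapsto T\circ u$ for a 1-Lipschitz $T:\mathbb R\to\mathbb R$: mollify $u$, apply the chain rule, and use (F1).

**Lemma 3.** *Let $q_\infty>0$, $u_k\in L^1_{\rm loc}(\Omega)$ and $E_{s_k}(u_k;\Omega)\le M$. Fix an open $U\Subset\Omega$ and $\delta\in(0,1)$. For large $k$ there are $v_k\in C^\infty(\overline U)$ with*

$$\|\nabla v_k\|_{L^1(U)}\le C,\qquad\|u_k-v_k\|_{L^1(U)}\le C(\delta/2)^{1/\varepsilon_k},$$

*where $C$ is independent of $k$.*

*Proof.* Drop the index $k$ and let $r=(\delta/2)^{1/\varepsilon}$. Consider the annuli $R_j=\{2^{-j-1}r<|h|<2^{-j}r\}$ for $0\le j<\lceil1/\varepsilon\rceil$. On all of them $|h|^\varepsilon\ge\delta/8$. By the pigeonhole principle, one of them satisfies

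$$\int_{R_j}\int_UG(|h|^\varepsilon|D_hu|)\,dx\,\frac{dh}{|h|^n}\le M .$$

Since $G(t)\ge ct-C$, we get $\int_{R_j}\|D_hu\|_{L^1(U)}|h|^{-n}dh\le C$.

Let $\rho$ be a fixed smooth even probability density supported in $\{1/2<|h|<1\}$, rescaled to $R_j$, and put $v=u*\rho$. The estimates follow from

$$v-u=\int|h|\,D_hu\ \rho(h)\,dh,\qquad\nabla v=-\int|h|\,D_hu\ \nabla\rho(h)\,dh.\qquad\square$$

Theorem 1(c) follows by applying Rellich's theorem to $v_k$ on balls and taking a diagonal subsequence.

## 3. The lower bound

Theorem 1(a) is trivial if $q_\infty=0$, so assume $q_\infty>0$. In §§3.1–3.2 assume also that $G$ is $\Lambda$-Lipschitz. Then $H$ is continuous, $H(a)\le|S|\Lambda a$, and $q_\infty\le|S|\Lambda$. With $\Psi(a)=aq(a)$, we have for all $a,R\ge0$

$$W\le\Psi\le H,\qquad\Psi(a)\le q_\infty a,\qquad H(a)\ge q(R)(a-R).\tag{3}$$

### 3.1. An inequality on one cell

Let $Q=(-1,1)^n$, $\varphi(x)=\prod_i(1-|x_i|)_+$ and $\varphi_\ell=\ell^{-n}\varphi(\cdot/\ell)$. These functions have integral one. For an integer $N\ge1$, $\varphi$ equals its multilinear interpolant on the grid $N^{-1}\mathbb Z^n$. Thus

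$$\varphi=\sum_{y\in N^{-1}\mathbb Z^n\cap Q}p_N(y)\,\varphi_{1/N}(\cdot-y),\qquad p_N(y)=N^{-n}\varphi(y),\qquad\sum_yp_N(y)=1.\tag{4}$$

Each cube $y+Q/N$ in this sum lies in $Q$.

Write $\langle\xi\rangle=\sqrt{1+|\xi|^2}$. For $v\in W^{1,1}(Q)$ define

$$\xi(v)=\int\varphi\nabla v,\qquad\lambda(v)=1+\int_Q|\nabla v|,$$

$$\gamma_N(v)=\sum_yp_N(y)\Big\langle\int\varphi_{1/N}(x-y)\nabla v(x)\,dx\Big\rangle-\langle\xi(v)\rangle,$$

$$I_L(v)=\iint_{x,\,x+h\in Q,\ 1/L<|h|<1}\varphi(x)\,G(|D_hv(x)|)\,\frac{dx\,dh}{|h|^n}.$$

By (4) and Jensen's inequality, $\gamma_N\ge0$.

**Lemma 4.** *For every $\eta>0$ there are integers $L\ge2$ and $m\ge1$ such that, for all $v\in W^{1,1}(Q)$ and $t\in[0,1]$,*

$$\Psi(t|\xi(v)|)\le\frac{I_L(tv)}{\log L}+\eta\,\lambda(v)+m\,\gamma_{L^m}(v).$$

*Proof.* Constants $C$ in this proof depend only on $n$ and $\Lambda$. Fix $\kappa\in(0,1/2)$ and an integer $L>1/\kappa$, and put $\beta=\log(\kappa L)/\log L$. We show that if no $m$ works for this $L$, then

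$$\eta\le C\big(\kappa+1-\beta+1/\log L\big).\tag{5}$$

Choosing $\kappa$ small and then $L$ large makes (5) false, which proves the lemma.

Let $\psi=(\varphi-\kappa)_+$. If $x\in\operatorname{supp}\psi$ and $|h|<\kappa$, then $x+h\in Q$. For $v\in L^1(Q)$ set

$$I'(v)=\int\psi(x)\int_{1/L<|h|<\kappa}G(|D_hv(x)|)\,\frac{dh}{|h|^n}\,dx .$$

Then $I'\le I_L$ and

$$|I'(v)-I'(\bar v)|\le CL\|v-\bar v\|_{L^1(Q)}.\tag{6}$$

*Step 1: a rigid limit.* Suppose that for each $m$ there are $t_m$ and $v_m$, which we may take of mean zero, with

$$\frac{I'(t_mv_m)}{\log L}+\eta\lambda_m+m\gamma_m<\Psi(t_m|\xi_m|).\tag{7}$$

Here $\lambda_m=\lambda(v_m)$, $\xi_m=\xi(v_m)$ and $\gamma_m=\gamma_{L^m}(v_m)$. The right side is at most $q_\infty\lambda_m$, so $\gamma_m/\lambda_m\to0$.

Put $z_m=v_m/\lambda_m$ and $\tau_m=1/\lambda_m$. Along a subsequence, $t_m\to t$, $\tau_m\to\tau$, and $z_m\to z$ in $L^1(Q)$ with $|Dz|(Q)\le1$. The $\mathbb R^{1+n}$-valued measures $\nu_m=(\tau_m,\nabla z_m)\,dx$ converge weakly* to $\nu=(\tau\,dx,Dz)$. Since $\varphi\in C_0(Q)$,

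$$\xi_m/\lambda_m\to\zeta:=\int\varphi\,dDz,\qquad|\zeta|\le1 .$$

Let $g\in C_c(Q;\mathbb R^{1+n})$ with $|g|\le1$, and let $N=L^m$. By (4) and the uniform continuity of $g$,

$$\int\varphi\,g\cdot d\nu_m\le\sum_yp_N(y)\Big|\int\varphi_{1/N}(x-y)\,d\nu_m(x)\Big|+o(1)=\Big|\int\varphi\,d\nu_m\Big|+\frac{\gamma_m}{\lambda_m}+o(1).$$

Passing to the limit and taking the supremum over $g$ gives $\int\varphi\,d|\nu|\le|\int\varphi\,d\nu|$. This is equality in the triangle inequality. As $\varphi>0$ on $Q$, the measure $\nu$ is a constant unit vector times $|\nu|$.

*Step 2: the case $\tau>0$.* Here $Dz$ is a constant multiple of Lebesgue measure, so $z$ is affine with gradient $\zeta$. Passing to the limit in (7), using (6) and $\Psi\le H$, gives

$$\beta\Big(\int\psi\Big)H(t|\zeta|/\tau)+\eta/\tau\le H(t|\zeta|/\tau).$$

Since $\int\psi\ge1-2^n\kappa$ and $H(t|\zeta|/\tau)\le C/\tau$, (5) follows.

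*Step 3: the case $\tau=0$.* Here $Dz=e|Dz|$ for a unit vector $e$. Since $Q$ is convex, $z(x)=f(x\cdot e)$ with $f$ nondecreasing. Also $|\zeta|=\int\varphi\,d|Dz|$.

For $0<|\sigma|<\kappa$ and $x\in\operatorname{supp}\psi$, let $d_\sigma(x)=(z(x+\sigma e)-z(x))/\sigma\ge0$. Then

$$\int\psi\,d_\sigma\,dx=\int\!\!\int_0^1\psi(y-\theta\sigma e)\,d\theta\,d|Dz|(y)\in\big[\,|\zeta|-C\kappa,\ 1\,\big].\tag{8}$$

Fix $\mu\ge0$ and $w\in S$ with $w\cdot e=\pm\alpha$, $\alpha>0$. Then $|D_{rw}z|=\alpha\,d_{\pm r\alpha}$. Put $F(\sigma)=\int\psi\,G(\mu\alpha d_{\pm\sigma})\,dx$, so that $F\le\Lambda\mu\alpha$ by (8). We have

$$\int_{1/L}^\kappa F(r\alpha)\frac{dr}r=\int_{\alpha/L}^{\alpha\kappa}F(\sigma)\frac{d\sigma}\sigma\ge\int_{1/L}^\kappa F(\sigma)\frac{d\sigma}\sigma-\Lambda\mu\,\alpha\log\frac1\alpha .$$

Integrate over the two hemispheres, then use (3) and (8). For every $R>0$,

$$\begin{aligned}I'(\mu z)&\ge\frac12\sum_\pm\int_{1/L}^\kappa\int\psi\,H(\mu d_{\pm\sigma})\,dx\,\frac{d\sigma}\sigma-C\mu\\&\ge\log(\kappa L)\,q(R)\big(\mu(|\zeta|-C\kappa)-R\big)-C\mu .\end{aligned}$$

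Take $\mu=t_m\lambda_m$. By (6), $I'(t_mv_m)=I'(\mu z)+o(\lambda_m)$. Dividing (7) by $\lambda_m\to\infty$ gives

$$\beta q(R)\,t(|\zeta|-C\kappa)-C/\log L+\eta\le q_\infty t|\zeta| .$$

Letting $R\to\infty$ yields (5). $\square$

### 3.2. Summing over scales

We prove Theorem 1(a) for Lipschitz $G$. Passing to a subsequence, assume that $E_{s_k}(u_k;\Omega)$ is bounded and converges. Let $0<\ell\le1$ and $U=x_0+\ell Q\Subset\Omega$, and put

$$e_k(x_0)=\varepsilon_k\iint_{x,\,x+h\in U}\varphi_\ell(x-x_0)\,G(|h|^{\varepsilon_k}|D_hu_k(x)|)\,\frac{dx\,dh}{|h|^n}.$$

We claim that

$$\liminf_ke_k(x_0)\ge W\big(|\nabla(u*\varphi_\ell)(x_0)|\big).\tag{9}$$

This suffices. For $\Omega'\Subset\Omega$ and small $\ell$, we have $\int_{\Omega'}e_k(x_0)\,dx_0\le E_{s_k}(u_k;\Omega)$. Fatou's lemma and (9) give $\lim_kE_{s_k}(u_k;\Omega)\ge\mathcal W(u*\varphi_\ell;\Omega')$. Now let $\ell\downarrow0$, using (F1), and then $\Omega'\uparrow\Omega$.

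To prove (9), fix $\delta\in(0,1)$ and take $v=v_k$ from Lemma 3. Choose $B$, independent of $k$, with

$$1+2^n\ell^{-n}\|\nabla v_k\|_{L^1(U)}\le B .$$

Then fix $\eta>0$ and take $L,m$ from Lemma 4. Write $\varepsilon=\varepsilon_k$, $\ell_j=\ell L^{-j}$ and $t_j=\ell_j^\varepsilon$. For large $k$ let $J$ be the largest integer with $t_J\ge\delta$. As $k\to\infty$,

$$t_1\to1,\qquad\varepsilon J\log L\to\log(1/\delta).$$

*The martingale.* For $y\in(x_0+\ell_j\mathbb Z^n)\cap U$ define

$$\pi_j(y)=\ell_j^n\varphi_\ell(y-x_0),\qquad v_{j,y}(x)=\frac{v(y+\ell_jx)}{\ell_j},\qquad\xi_j(y)=\xi(v_{j,y}).$$

By (4), the weights $\pi_j$ sum to one and

$$\sum_y\pi_j(y)\,\varphi_{\ell_j}(x-y)=\varphi_\ell(x-x_0).\tag{10}$$

Evaluating (10) at a point $y'$ of the grid of level $j+i$ gives the first identity below, and (4) gives the second:

$$\pi_{j+i}(y')=\sum_y\pi_j(y)\,p_{L^i}\Big(\frac{y'-y}{\ell_j}\Big),\qquad\xi_j(y)=\sum_{y'}p_{L^i}\Big(\frac{y'-y}{\ell_j}\Big)\xi_{j+i}(y').$$

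Write $\mathbb EF(\xi_j)=\sum_y\pi_j(y)F(\xi_j(y))$. By these identities, $\mathbb EF(\xi_j)$ is nondecreasing in $j$ for every convex $F$. In particular $a_j=\mathbb E\langle\xi_j\rangle$ is nondecreasing, and $a_j\le B$ by (10). Moreover,

$$\sum_y\pi_j(y)\gamma_{L^m}(v_{j,y})=a_{j+m}-a_j,\qquad\sum_y\pi_j(y)\lambda(v_{j,y})\le B .$$

The last bound holds because the cubes $y+\ell_jQ\subset U$ overlap at most $2^n$ times.

*The energy estimate.* Apply Lemma 4 to $v_{j,y}$ with $t=t_{j+1}$ and average with the weights $\pi_j$. By (10),

$$\mathbb E\Psi(t_{j+1}|\xi_j|)\le\frac1{\log L}\iint_{\substack{x,\,x+h\in U\\ \ell_{j+1}<|h|<\ell_j}}\varphi_\ell(x-x_0)G(t_{j+1}|D_hv|)\frac{dx\,dh}{|h|^n}+\eta B+m(a_{j+m}-a_j).$$

On this range of $h$,

$$G(t_{j+1}|D_hv|)\le G(|h|^\varepsilon|D_hu_k|)+\Lambda|D_h(v-u_k)| .$$

Multiply the previous estimate by $\varepsilon\log L$ and sum over $0\le j<J$. Since $\ell_J\ge\delta^{1/\varepsilon}$, the terms involving $v-u_k$ contribute at most

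$$C\varepsilon\,\|v-u_k\|_{L^1(U)}/\ell_J\le C\varepsilon\,2^{-1/\varepsilon}=o(1).$$

The terms $m(a_{j+m}-a_j)$ telescope and contribute at most $\varepsilon m^2B\log L=o(1)$. Therefore

$$\Sigma_k:=\varepsilon\log L\sum_{j<J}\mathbb E\Psi(t_{j+1}|\xi_j|)\le e_k(x_0)+\eta B\log(1/\delta)+o(1).\tag{11}$$

*Telescoping $W$.* Let $\omega_j=\mathbb EW(t_{j+1}|\xi_j|)$ and $\theta=L^{-\varepsilon}$. Convexity gives $\omega_{j+1}\ge\mathbb EW(\theta t_{j+1}|\xi_j|)$. Since $q$ is nondecreasing,

$$W(a)-W(\theta a)\le(1-\theta)\Psi(a)\le\varepsilon\log L\;\Psi(a).$$

Hence $\omega_j-\omega_{j+1}\le\varepsilon\log L\;\mathbb E\Psi(t_{j+1}|\xi_j|)$. Summing and using $W\le\Psi$,

$$\omega_0\le\Sigma_k+\min_{j<J}\omega_j\le\Big(1+\frac1{\varepsilon J\log L}\Big)\Sigma_k .\tag{12}$$

The grid of level $0$ is the single point $x_0$. Since $v_k\to u$ in $L^1(U)$, integration by parts gives $\xi_0(x_0)\to\nabla(u*\varphi_\ell)(x_0)$. So $\omega_0$ tends to the right side of (9).

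Combine (11) and (12) and let $k\to\infty$. Then let $\eta\downarrow0$, noting that $B$ does not depend on $\eta$, and finally let $\delta\downarrow0$. This proves (9).

### 3.3. General admissible $G$

For $i\in\mathbb N$ let

$$G_i(t)=\inf_{\tau\ge0}\{G(\tau)+i(t-\tau)_+\}.$$

These functions are admissible and $i$-Lipschitz, increase with $i$, and satisfy $G_i\le G$. Denote the associated objects by $H_i,q_i,W_i,\mathcal W_i$. For $0<\theta<1$, considering $\tau\ge\theta t$ and $\tau<\theta t$ separately gives

$$G_i(t)\ge\min\{G(\theta t),\,i(1-\theta)t\}.$$

Fix $\theta$ and $K>0$. We claim that for all large $i$,

$$H_i(b)\ge\min\{\theta H(\theta^2b),\,Kb\}\qquad\text{for every }b>0.\tag{13}$$

Let $c=|\{w\in S:|w_n|\ge\theta\}|>0$. Choose $\alpha\in(0,\theta)$ with $|\{|w_n|\ge\alpha\}|\ge\theta|S|$, and let $i(1-\theta)\alpha\ge K/c$. For $|w_n|\ge\alpha$ we then have

$$G_i(b|w_n|)\ge\min\{G(\theta b|w_n|),\,Kb/c\}.$$

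If $G(\theta^2b)\ge Kb/c$, integrating over $\{|w_n|\ge\theta\}$ gives $H_i(b)\ge Kb$. Otherwise $G_i(b|w_n|)\ge G(\theta^2b|w_n|)$ on $\{|w_n|\ge\alpha\}$. The last function is nondecreasing in $|w_n|$, so this set carries at least the fraction $\theta$ of its integral. This proves (13).

It follows that $\min\{\theta^3q(\theta^2a),K\}\le q_i(a)\le q(a)$ for all $a$ when $i$ is large. Since $\theta$ and $K$ are arbitrary, $W_i\uparrow W$ and $q_{i,\infty}\uparrow q_\infty$. Hence $\mathcal W_i\uparrow\mathcal W$. Applying §3.2 to $G_i\le G$ and letting $i\to\infty$ proves Theorem 1(a). $\square$

## 4. The upper bound

Let $G$ be any admissible function. The substitution $t=|h|^\varepsilon$ gives

$$g_\varepsilon[u](x):=\varepsilon\int_{|h|<1}G(|h|^\varepsilon|D_hu(x)|)\frac{dh}{|h|^n}=\int_0^1\!\!\int_SG\big(t|D_{t^{1/\varepsilon}w}u(x)|\big)\,dw\,\frac{dt}t.\tag{14}$$

If $u$ is $M$-Lipschitz, then $g_\varepsilon[u]\le|S|\int_0^MG(t)\,dt/t$. If $u$ is bounded and compactly supported, the part of $E_s(u)$ with $|h|\ge1$ is at most

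$$2\,|\operatorname{supp}u|\,|S|\,\frac\varepsilon s\int_0^{2\|u\|_\infty}G(t)\frac{dt}t.\tag{15}$$

A *profile of slope* $a\ge0$ is an equi-Lipschitz sequence $f_k:\mathbb R\to\mathbb R$ with $f_k(0)=0$ and $f_k(y+1)=f_k(y)+a$. Then $f_k(y)-ay$ is uniformly bounded. For a unit vector $e$, the density (14) of $x\mapsto f_k(x\cdot e)$, with $\varepsilon=\varepsilon_k$, has the form $g_k(x\cdot e)$. The functions $g_k$ are 1-periodic, uniformly bounded and independent of $e$.

The *cost* of the profile is $\limsup_k\int_0^1g_k$. Let $V(a)$ be the infimum of the costs of profiles of slope $a$. Linear profiles give $0\le V\le\tilde G$.

**Lemma 5.** *Let $u$ be continuous and affine on each cell $P$ of a locally finite partition of $\mathbb R^n$ into convex polyhedra, with finitely many distinct gradients. Let $a_P$ be the value of $|\nabla u|$ on $P$, and let $\eta>0$. There are equi-Lipschitz $u_k\to u$ uniformly, equal to $u$ on cell boundaries and on cells with $a_P=0$, such that*

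$$\limsup_k\int_{P'}g_{\varepsilon_k}[u_k]\le|P'|\,(V(a_P)+\eta)$$

*for every bounded convex subset $P'$ of a cell $P$.*

*Proof.* For each of the finitely many slopes $a$, fix a profile of cost less than $V(a)+\eta$, taking the zero profile for $a=0$. On $P$ write $u(x)=u(x_P)+a_P(x-x_P)\cdot e$ with a base point $x_P\in P$. With $\varepsilon=\varepsilon_k$ and the corresponding profile, put

$$U_k(x)=u(x_P)+\varepsilon f_k\big((x-x_P)\cdot e/\varepsilon\big).$$

Then $|U_k-u|\le C\varepsilon$ on $P$. With $d(x)=\operatorname{dist}(x,\partial P)$, define

$$u_k=u+\max\{-d,\min\{U_k-u,d\}\}\quad\text{on }P.$$

These functions are $M$-Lipschitz on $\mathbb R^n$ for some fixed $M$.

If $d(x)>(C+1)\varepsilon$, then $u_k=U_k$ on $B_\varepsilon(x)$. Rescale $h$ and use $\varepsilon^\varepsilon\le1$ and the monotonicity of $G$. The part $|h|<\varepsilon$ of $g_\varepsilon[u_k](x)$ is then at most $g_k((x-x_P)\cdot e/\varepsilon)$. The part $\varepsilon\le|h|<1$ is at most $|S|G(M)\,\varepsilon\log(1/\varepsilon)$.

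The remaining points of $P'$ have measure $o(1)$, and $g_\varepsilon[u_k]$ is uniformly bounded. Finally, integrating along lines parallel to $e$ and using periodicity,

$$\int_{P'}g_k\big((x-x_P)\cdot e/\varepsilon\big)\,dx=|P'|\int_0^1g_k+O(\varepsilon).\qquad\square$$

**Lemma 6.** $V\le W$.

*Proof.* *Step 1: $V$ is convex.* Let $a=\theta a_1+(1-\theta)a_2$ with $0<\theta<1$. Let $u(x)=f(x_1)$, where $f(0)=0$ and $f'$ is 1-periodic, equal to $a_1$ on $(0,\theta)$ and to $a_2$ on $(\theta,1)$. Apply the construction of Lemma 5 on the corresponding slabs, with periodically chosen base points. It produces a profile of slope $a$ with cost at most $\theta V(a_1)+(1-\theta)V(a_2)+\eta$.

*Step 2: for $0<\theta<1$,*

$$V(a)\le V(\theta a)+\tilde G(a)-\tilde G(\theta a).\tag{16}$$

Let $(f_k)$ be a profile of slope $\theta a$. Put $N_k=\lceil\theta^{-1/\varepsilon_k}\rceil$ and $\theta_k=N_k^{-\varepsilon_k}$, so that $\theta_k\le\theta$ and $\theta_k\to\theta$. Then

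$$\hat f_k(y)=\frac{f_k(N_ky)}{\theta N_k}$$

is a profile of slope $a$. Split its density (14) at $|h|=1/N_k$, that is, at $t=\theta_k$. By rescaling and $\theta_k/\theta\le1$, the part $t<\theta_k$ has mean at most $\int_0^1g_k$, where $g_k$ is the density of $f_k$.

For the other part, note that $|\hat f_k(y)-ay|\le C/N_k$. For fixed $t>\theta$, the difference quotient in (14) therefore differs from $a\,w\cdot e$ by at most $2C(\theta/t)^{1/\varepsilon_k}\to0$. The integrands are uniformly bounded for $t\ge\theta_k$. Also $G$ is continuous at $0$ and outside a countable set. By dominated convergence, the mean of this part tends to

$$\int_\theta^1H(ta)\,\frac{dt}t=\tilde G(a)-\tilde G(\theta a).$$

This proves (16).

*Step 3.* By (16), $V'(b)\le H(b)/b$ for almost every $b$. Given $0<a<b$, let $b'\uparrow b$ through such points. Convexity of $V$ and monotonicity of $H$ give

$$V'_+(a)\le V'(b')\le H(b)/b'.$$

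Hence $V'_+(a)\le q(a)$. Since $V(0+)=0$, integration gives $V\le W$. $\square$

**Proof of Theorem 1(b).** Let $F^+(u)$ be the infimum of $\limsup_kE_{s_k}(u_k)$ over compactly supported Lipschitz $u_k\to u$ in $L^1_{\rm loc}$. By the usual diagonal argument, this infimum is attained and $F^+$ is lower semicontinuous. In view of part (a), it suffices to prove $F^+(u)\le\mathcal W(u)$.

For compactly supported piecewise affine $u$, this follows from Lemmas 5 and 6 and from (15). Indeed, the functions $u_k$ and $g_{\varepsilon_k}[u_k]$ are supported in a fixed bounded set. If $q_\infty=0$, density finishes the proof.

Let $q_\infty>0$. For $u\in C_c^\infty$, piecewise affine interpolation on uniform triangulations gives uniformly convergent gradients, so the inequality holds for such $u$.

For general $u$, let $T_\delta(y)=\operatorname{sgn}(y)\min\{(|y|-\delta)_+,1/\delta\}$ and perform four operations.

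1. Apply $T_\delta$. The result lies in $L^1\cap L^\infty$.
2. Mollify. The result is Lipschitz and integrable, so it tends to zero at infinity.
3. Apply $T_{\delta'}$. The result has compact support.
4. Mollify again. The result lies in $C_c^\infty$.

Each operation can change the function arbitrarily little in $L^1_{\rm loc}$, and none increases $\mathcal W$, by (F2). Lower semicontinuity of $F^+$ concludes the proof. $\square$

## 5. The pointwise formula

Let $u\in W^{1,1}_{\rm loc}$. On $(0,1)\times S\times\mathbb R^n$, with measure $dt\,dw\,dx/t$, put

$$F^G_\varepsilon=G\big(t|D_{t^{1/\varepsilon}w}u(x)|\big),\qquad F^G_0=G(t|\nabla u(x)\cdot w|).$$

Then $\int F_\varepsilon^G$ is the part of $E_s(u)$ with $|h|<1$, and $\int F_0^G=\mathcal G(u)$.

For each $(t,w)$, the difference quotients converge in $L^1_{\rm loc}$ as $\varepsilon\to0$. Also $G$ is continuous at $t|\nabla u(x)\cdot w|$ for almost every $(t,w,x)$. Hence $F^G_\varepsilon\to F^G_0$ locally in measure. Fatou's lemma gives, for every open $\Omega$,

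$$\liminf_{s\uparrow1}E_s(u;\Omega)\ge\int_\Omega\tilde G(|\nabla u|).\tag{17}$$

### Proof of Theorem 2(a)

If $u$ is $M$-Lipschitz with compact support, then $F_\varepsilon^G\le G(Mt)$, and $F_\varepsilon^G$ vanishes for $x$ outside a fixed bounded set. Apply dominated convergence and (15). $\square$

### Proof of Theorem 2(b)

By (ii), $u\in L^1_{\rm loc}$ and $q_\infty=\infty$. If $u\notin W^{1,1}_{\rm loc}$, Theorem 1(a) gives $E_s(u)\to\infty$. By (17), we may therefore assume $\mathcal G(u)<\infty$.

Jensen's inequality along segments, as in [6, 10], gives $\int F^A_\varepsilon\le\int F_0^A<\infty$. Together with Fatou's lemma, this yields $\int F_\varepsilon^A\to\int F_0^A$. Since $F_\varepsilon^G\le CF_\varepsilon^A$, the generalized dominated convergence theorem gives $\int F_\varepsilon^G\to\mathcal G(u)$.

By convexity of $A$, the part of $E_s(u)$ with $|h|\ge1$ is at most $C(\varepsilon/s)\int A(2|u|)$. It remains to show that this integral is finite.

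Let $B=B_{1/16}(0)$, and choose $M$ with $|\{|u|>M/2\}|\le|B|/2$. On $\{|u|\le M\}$, condition (iii) gives $A(2|u|)\le C_{M,\lambda}G(|u|/\lambda)$, which is integrable. If $|u(x)|>M$, then $2|u(x)|\le4|u(x+h)-u(x)|$ for at least half of the $h\in B$. By Jensen's inequality and (2),

$$\int_{\{|u|>M\}}A(2|u|)\le\frac2{|B|}\int_B\int A\big(4|u(x+h)-u(x)|\big)\,dx\,dh\le2\int A(|\nabla u|/4)\le C\,\mathcal G(u).\qquad\square$$

### Proof of Theorem 2(c)

Assume that (1) holds on $L^G$.

*Step 1: there is $C_1\ge1$ such that*

$$\tilde G(a)/a\le C_1\tilde G(b)/b\qquad(0<a<b).\tag{18}$$

Otherwise, for each $k$ there are $a<b$ with $(a/b)\tilde G(b)<4^{-k}\tilde G(a)$. Let $v$ be a finite sum of disjointly supported cones $a(r-|x-x_i|)_+$ whose supports have total measure $\mu=2^{k+1}/\tilde G(a)$. Use so many cones that $\mu G(ar)\le2^{-k}$. Let $B^k$ be an open ball containing $\operatorname{supp}v$.

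The function $G_-(t)=G(t-)$, with $G_-(0)=0$, is admissible and lower semicontinuous, and has the same $\tilde G$. By (17), there is $s_k\in(1-1/k,1)$ for which the energy of $v$ in $B^k$, computed with $G_-$, exceeds $2^k$.

Let $\Theta_j$ be the continuous staircase with $\Theta_j(0)=0$ that has slope $0$ on the first fraction $1-a/b$ of each interval $[i/j,(i+1)/j]$, and slope $b/a$ on the rest. Then $0\le\Theta_j\circ v\le v$, and $\Theta_j\circ v\to v$ uniformly. Moreover $|\nabla(\Theta_j\circ v)|\in\{0,b\}$ almost everywhere, and the value $b$ is taken on a set whose measure tends to $\mu a/b$. By Fatou's lemma for $G_-\le G$, for large $j$ the function $u_k=\Theta_j\circ v$ satisfies

$$E_{s_k}(u_k;B^k)>2^k,\qquad\mathcal G(u_k)\le2^{1-k},\qquad\int G(|u_k|)\le2^{-k}.$$

Translate these functions so that the balls $B^k$ are disjoint and locally finite, and let $u=\sum_ku_k$. Then $u\in L^G$ and $\mathcal G(u)<\infty$, but $E_{s_k}(u)\to\infty$. This contradicts (1).

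*Step 2: condition (i′).* With $\theta=1/(2C_1)$, (18) gives $\tilde G(\theta t)\le\tilde G(t)/2$. Hence

$$\tilde G(t)\le2\big(\tilde G(t)-\tilde G(\theta t)\big)\le2|S|\log(1/\theta)\,G(t).\tag{19}$$

For $b\ge4a$, (i′) follows from (2), (18) and (19). For $a<b<4a$, it follows from monotonicity.

*Step 3: condition (ii).* If (ii) fails, (i′) gives $G(t)\le Ct$ for all $t$. The indicator $u$ of a ball satisfies $\|u(\cdot+h)-u\|_1\le C\min\{|h|,1\}$, so $E_s(u)$ stays bounded as $s\uparrow1$. But $u\in L^G$ and $\mathcal G(u)=\infty$, a contradiction.

*Step 4: condition (iii).* Suppose (iii) fails. We first find $t_i>0$ such that

$$\sum_i\big(G(3t_i/4)+\tilde G(t_i)\big)<\infty,\qquad\sum_iG(\gamma t_i)=\infty\quad\text{for every }\gamma>1.\tag{20}$$

If $G$ vanishes at a positive point, take every $t_i$ equal to $\sup\{t:G(t)=0\}$, which is finite by (ii).

Otherwise $\limsup_{t\downarrow0}G(\gamma t)/G(t)=\infty$ for every $\gamma>1$, since a bound for one $\gamma$ could be iterated to give (iii). Choose $\tau_k>0$ with

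$$G(\tau_k)\le2^{-k},\qquad G((1+1/k)\tau_k)\ge2^kG(\tau_k),$$

and list each $\tau_k$ exactly $\lceil2^{-k}/G(\tau_k)\rceil$ times. By (19), the resulting sequence satisfies (20).

Let $\chi$ be compactly supported and 1-Lipschitz, with $|\chi|\le3/4$ and $\chi(x)=x_1$ on $B_{3/4}(0)$. Let $u$ be a sum of translates of the functions $t_i\chi$, with disjoint and locally finite supports. By (20), $u\in L^G$ and $\mathcal G(u)<\infty$.

Fix $s\in(0,1)$. At $x=-y=0.7e_1$, the quotient $|\chi(x)-\chi(y)|/|x-y|^s$ equals $1.4^{1-s}>1$. It therefore exceeds some $\gamma_s>1$ on an open set of pairs. Hence, for some $c_s>0$,

$$E_s(u)\ge c_s\sum_iG(\gamma_st_i)=\infty.$$

This holds for every $s$, which contradicts (1). $\square$

### The final assertion of Theorem 2

Necessity is part (c). For sufficiency it is enough, by part (b), to verify (i). This is trivial if $G$ is convex. If $G$ is doubling near infinity and satisfies (iii), it is globally doubling. The function

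$$A(t)=\int_0^t\inf_{b\ge r}\frac{G(b)}b\,dr$$

is convex and satisfies $A\le G$. By (i′) and doubling, $A(t)\ge cG(t/2)\ge c'G(t)$. Thus (i) holds. $\square$
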